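# Removing the self-gravity drift of the TianQin constellation by satellite rolls

Claude

*Autonomous unpublished manuscript*

**Abstract.** Self-gravity drives the drag-free TianQin satellites off their free-fall orbits. Fang, Zhang and Li found that its component in the flight direction must be small, or nearly equal on the three satellites, because a mismatch can spoil the constellation within three months. We show that this condition can be relaxed by more than two orders of magnitude over a five-year mission. A 180° roll about the bisector of the two telescopes reverses the along-track self-gravity. Suitably timed rolls between observation windows therefore cancel its secular effect, with no knowledge of its value and no orbit maneuver. With one roll per half-year, the leading-order breathing-angle excursion over the whole mission equals that of a single three-month window. Three rolls halve it again. The five-year tolerance rises by factors of 400 and 800, and we prove that both schedules are asymptotically optimal. For the nonlinear orbit-attitude coupled motion in a central field, we prove that arbitrary self-gravity of up to $10^{-9}$ m/s² moves the breathing angles by at most 0.092° and 0.051°, respectively, in five years. Lunisolar perturbations are treated by first-order averaging.

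## I. INTRODUCTION

TianQin will place three satellites in an equilateral triangle on a geocentric orbit of radius $10^5$ km [1]. Its breathing angles must stay within 0.1° of 60° for two years, and within 0.2° for five [2]. Observation takes place in three-month windows separated by three-month gaps. In the middle of each gap the Sun crosses the orbital plane [3].

Each satellite carries two test masses (TMs), which are left free along their laser arms. The satellite must follow any acceleration they have along these axes, including the one caused by its own mass. The resulting force is fixed in the satellite body, whose attitude is set by the other two satellites. Orbits and attitudes are thus coupled.

Fang, Zhang and Li [4] simulated this coupled system, building on Ref. [5]. Opposite along-track self-gravities of $10^{-9}$ m/s² displaced the satellites by about 100 km and broke the 0.1° limit near the end of three months. They recommended minimizing this component or matching it among the satellites. Martens and Joffre [6] studied self-gravity for LISA and regarded its unknown part as the more troublesome one. The analytical theory of TianQin's orbits [7] covers external gravity only. Reconfiguration by thrusters between windows has also been proposed [8].

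Here we use the attitude instead. TianQin has a single flat sunshield [3,9], and the Sun lies on opposite sides of the orbital plane in successive windows. The satellites must therefore be turned over in every gap. We show how to time these turns so that they cancel the drift.

The underlying idea has precedents. Continuous spin has long been used to average self-gravity in single drag-free satellites [10,11], but a spinning satellite cannot hold TianQin's laser links. Cancelling an unknown constant by timed reversals is the principle of the spin echo [12]. To our knowledge, the schedules below, their optimality under the window constraint, and the error bound for the coupled constellation are new.

Section II gives the model. Section III reduces the coupled dynamics to a drift law with an explicit error bound. Section IV constructs the schedules and proves lower bounds. Section V discusses a) the limits on self-gravity, b) time-varying self-gravity and finite rolls, and c) lunisolar perturbations. All numbers come from closed-form expressions. No simulation is reported.

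## II. MODEL SETUP

We use the control scheme and payload layout of Ref. [4], with the parameters of Table I. The two TMs lie on opposite sides of the satellite's center of mass, each behind its own telescope.

Until Sec. V C the Earth is a point mass and the only external body. Rolls are instantaneous until Sec. V B. Light-time corrections to the pointing, about $10^{-5}$ rad, are neglected. Quantities written without units are in units with $a=n=1$.

**TABLE I.** Model parameters.

| Symbol | Meaning | Value | With $a=n=1$ |
|---|---|---|---|
| $a$ | Orbital radius | $10^8$ m | 1 |
| $n$ | Mean motion | $1.9965\times10^{-5}$ s⁻¹ | 1 |
| $W$ | Length of a window or gap | 0.25 yr | 157.5 |
| $T$ | Mission length | $20W$ | 3150 |
| $d$ | TM separation | 0.4 m | $4\times10^{-9}$ |
| $\gamma$ | Self-gravity scale | $10^{-9}$ m/s² | $2.51\times10^{-8}$ |

## III. COUPLED CONSTELLATION DYNAMICS

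### A. Attitude dynamics

Let $\vec n_+$ and $\vec n_-$ be the unit vectors from a satellite to its leading and trailing neighbors, and let $\alpha$ be the angle between them. Pointing control fixes the frame

$$
\vec X=\frac{\vec n_++\vec n_-}{2\cos(\alpha/2)},\qquad
\vec V=\frac{\vec n_+-\vec n_-}{2\sin(\alpha/2)},\qquad
\vec Z=\vec V\times\vec X. \tag{1}
$$

Nominally $\vec X$ points to the Earth and $\vec V$ along the flight direction.

We use cylindrical coordinates $(\rho_i,\theta_i,z_i)$ and write

$$
\theta_i=t+\frac{2\pi i}{3}+\phi_i,\qquad D(t)=\max_{i,j}|\phi_i-\phi_j| .
$$

Throughout, $(i,j,k)$ is a cyclic permutation of $(1,2,3)$.

Suppose that the satellites lie on the unit circle. An inscribed angle is half the opposite arc, and its bisector passes through the midpoint of that arc. Hence, exactly,

$$
\alpha_i=\frac\pi3+\frac{\phi_k-\phi_j}{2},\qquad
\psi_i=\frac{2\phi_i-\phi_j-\phi_k}{4}, \tag{2}
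$$

where the yaw angle $\psi_i$ is defined by

$$
\vec X=-\hat\rho\cos\psi+\hat\theta\sin\psi,\qquad
\vec V=\hat\theta\cos\psi+\hat\rho\sin\psi. \tag{3}
$$

Two attitudes are compatible with Eq. (1). They differ by a 180° rotation about $\vec X$, which exchanges the telescopes. We call this rotation a *roll* and label the two attitudes by $u=\pm1$.

### B. Orbit propagation

Let $\vec g_\pm$ be the accelerations of the two TMs relative to the freely falling satellite, before suspension. Put $s_\pm=\vec g_\pm\cdot\vec n_\pm$. No suspension acts along the arms, so the drag-free acceleration $\vec G$ obeys $\vec G\cdot\vec n_\pm=s_\pm$. With $\bar g=(\vec g_++\vec g_-)/2$ and $\vec\Delta=\vec g_+-\vec g_-$, this gives

$$
\begin{aligned}
G_X&=\frac{s_++s_-}{2\cos(\alpha/2)}=\bar g_X+\frac{\Delta_V}{2}\tan\frac\alpha2,\\
G_V&=\frac{s_+-s_-}{2\sin(\alpha/2)}=\bar g_V+\frac{\Delta_X}{2}\cot\frac\alpha2 .
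\end{aligned} \tag{4}
$$

The out-of-plane suspension rule of Ref. [4] gives $G_Z=\bar g_Z$. Equation (4) agrees with Eq. (31) of Ref. [5]. Equation (16) in the arXiv version of Ref. [4] prints the full opening angle in place of the half-angle.

Let $(g_i,f_i,w_i)$ be the self-gravity part of $(G_X,G_V,G_Z)$ at $\alpha=\pi/3$ and $u=1$. A roll exchanges $s_+$ and $s_-$ and inverts the body's vertical axis. It therefore preserves $g_i$ and reverses $f_i$ and $w_i$. The equations of motion are

$$
\ddot{\vec r}_i=-\frac{\vec r_i}{r_i^3}+\vec G_i,\qquad
\vec G_i=g_i\vec X_i+F_i\vec V_i+H_i\vec Z_i+\vec p_i, \tag{5}
$$

with $F_i=uf_i$ and $H_i=uw_i$.

The residual $\vec p_i$ has two leading contributions.

1. The first is the dependence of Eq. (4) on $\alpha$. For body-fixed self-gravity, differentiation bounds it by $|\vec\Delta|D/2$. The suspension budget is $|\vec\Delta|\lesssim10^{-10}$ m/s² [4].
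2. The second is tidal and centrifugal. The TMs at $\pm(d/2)\vec V$ feel $\pm\frac32n^2d\,\psi\,\hat\rho$, so $\Delta_X=-3n^2d\,\psi$. By Eq. (4), this adds $-g_c\psi$ to $G_V$, where

$$
g_c=\frac{3\sqrt3}{2}n^2d=4.1\times10^{-10}\ \mathrm{m/s^2}. \tag{6}
$$

Since $|\psi|\le D/2$, the two contributions total at most $2.6\times10^{-10}D$ m/s². The remaining terms are of order $n^2d$ times the radial, vertical and epicyclic deviations, or a few times $10^{-15}$ m/s². These estimates motivate hypothesis (H3) below, in which $\kappa=7.6\times10^{-9}$ corresponds to $3\times10^{-10}$ m/s² and the constant term to $10^{-14}$ m/s².

Let the satellites start on circular orbits in the plane $z=0$, with angular momenta $1+\eta_i(0)$. Define

$$
\begin{gathered}
\eta_i(t)=\eta_i(0)+\int_0^tF_i\,ds,\qquad
\Phi_i(t)=\phi_i(0)+\int_0^t(2g_i-3\eta_i)\,ds,\\
A_i=\frac{\Phi_k-\Phi_j}{2},\qquad A_*=\max_{i,\;t\le T}|A_i(t)| .
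\end{gathered} \tag{7}
$$

The $\Phi_i$ are the familiar secular phase drifts of linearized orbit theory. The following theorem bounds their error in the nonlinear coupled system over 500 revolutions.

**Theorem 1.** *Let $T\le3151$ and $0<\sigma\le1$. Suppose that on $[0,T]$, for each $i$:*

- *(H1) the vector $(g_i,F_i,H_i)$ has length at most $\sigma\gamma$ and total variation at most $64\sigma\gamma$;*
- *(H2) $|\eta_i|\le4\times10^{-6}\sigma$ and $A_*\le10^{-3}\sigma$;*
- *(H3) $|\vec p_i|\le\kappa D+2.5\times10^{-13}\sigma$.*

*Then the solution of Eq. (5) satisfies*

$$
\Big|\alpha_i(t)-\frac\pi3-A_i(t)\Big|\le(C-1)A_*+8\times10^{-5}\sigma C, \tag{8}
$$

*where $C=\cosh\Omega T\le1.552$ and $\Omega^2=\frac94\max_{i,t}|g_i|+6\kappa$.*

The proof is in the Appendix.

For constant self-gravity and a start on the nominal orbits, Eq. (7) becomes the drift law

$$
A_i(t)=\frac{3(f_j-f_k)}{2a}\,y(t)+\frac{g_k-g_j}{na}\,t,\qquad \ddot y=u, \tag{9}
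$$

with $y(0)=\dot y(0)=0$. Other initial radii and phases add an affine function of time.

Without rolls, $y=t^2/2$. For $f_{1,2}=\pm10^{-9}$ m/s² and $t=W$, each satellite then moves by 93 km, and the angle at the third changes by 0.053°. The displacement agrees with the roughly 100 km simulated in Ref. [4].

The factor $C$ accounts for the feedback from attitude to orbit, which is a real effect. For equal $g_i=g$, $f_i=0$ and $\vec\Delta=0$, Eqs. (2), (3) and (6) give the linearized slow motion

$$
\ddot\phi_i=-\frac{9(g-g_c)}{4a}(\phi_i-\bar\phi),
$$

where $\bar\phi$ is the mean of the $\phi_i$. The triangular shape is thus weakly unstable unless the inward self-gravity exceeds $g_c$. At $g=0$ the e-folding time is 10 years.

## IV. IMPLEMENTATION OF THE ROLL SCHEDULES

By Eq. (9), a spread $\Delta f=\max_{i,j}|f_i-f_j|$ causes the excursion

$$
\delta\alpha=\frac{3\,\Delta f}{2a}\,Y,\qquad Y=\max_{t\le T}|y(t)| . \tag{10}
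$$

The function $y$ does not depend on the self-gravity. A schedule that makes $Y$ small therefore works for all values of the $f_i$ at once.

Number the windows $m=0,1,\dots$, with centers $c_m=c_0+2mW$. The sunshield requires $u=(-1)^m$ for $|t-c_m|\le W/2$.

### A. Two schedules

The obvious choice is to start at the opening of the first window and roll at each Sun crossing. This leaves $\dot y$ with a mean value $W/2$, so a linear drift survives, and $Y=10.25\,W^2$ over five years. The remedy is to begin drag-free flight in the preceding gap, in the opposite attitude.

**One-roll schedule.** Take $c_0=\sqrt2\,W$, so that drag-free flight begins 83 days before the first window. Start with $u=-1$ and roll at $t=W/\sqrt2$. After that, roll only at the mid-gap times $c_m+W$.

On $[0,c_0]$, $y$ decreases monotonically and comes to rest at $-W^2/2$. From then on,

$$
y=\frac{(-1)^m}{2}\big[(t-c_m)^2-W^2\big],\qquad |t-c_m|\le W. \tag{11}
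$$

These arcs join with continuous slope. Hence $Y=W^2/2$ and $|\dot y|\le W$ for any mission length. Five years contain ten windows and ten rolls.

**Three-roll schedule.** Take $c_0=W$. In each block $|t-c_m|\le W$, set $u=(-1)^m$ during the window and $u=-(-1)^m$ before and after it. The rolls fall at the beginning, middle and end of each gap. With $s=|t-c_m|$,

$$
y=(-1)^m\times
\begin{cases}
s^2/2-W^2/4, & s\le W/2,\\
-(W-s)^2/2, & W/2\le s\le W.
\end{cases} \tag{12}
$$

Hence $Y=W^2/4$ and $|\dot y|\le W/2$ for any mission length. Five years contain 29 rolls. Both $y$ and $\dot y$ vanish at every mid-gap, so the along-track self-gravity then leaves no trace in phase or drift rate.

### B. Optimality

The following bounds allow arbitrary $y(0)$ and $\dot y(0)$. They therefore also cover designs in which the $f_i$ are known and the initial radii and phases are tuned to them. Giving each satellite its own schedule cannot help in the worst case, as the choice $(f_1,f_2,f_3)=(\Delta f,0,0)$ shows.

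**Theorem 2.** *Let $\ddot y=u$.*

*(a) If $u=\pm1$ changes sign at most $N$ times on $[0,T]$, then*

$$
Y\ge\frac{T^2}{(4+2\sqrt2\,N)^2}. \tag{13}
$$

*Equality is attained when the roll times are unrestricted.*

*(b) Suppose that $u=(-1)^m$ in each of $M\ge4$ consecutive windows, and that $|u|\le1$ in the gaps. Then*

$$
\max_m|y(c_m)|\ge\Big(\frac14-\frac{3}{8(M-2)}\Big)W^2. \tag{14}
$$

*Proof.* (a) This is the classical comparison with a Chebyshev perfect spline [13]. Let $B$ denote the right side of Eq. (13). Construct $P$ with $|\ddot P|=1$ as follows:

- It falls from $B$ to rest at $-B$ in time $2\sqrt B$, with $\ddot P=1$.
- It then makes $N$ rest-to-rest swings between $\mp B$ and $\pm B$. Each takes time $2\sqrt{2B}$ and has one sign change of $\ddot P$.
- It ends with a parabola of duration $2\sqrt B$ that reaches the opposite extreme.

The total time is $T$. The function $P$ takes the values $\pm B$ alternately at $N+3$ points, and it consists of $N+1$ parabolic arcs. This shows that equality is attained.

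Suppose that $|y|<B$. Then both $P+y$ and $P-y$ alternate in sign at those $N+3$ points. By the mean value theorem, the derivative of each alternates in sign at $N+2$ points. Its second derivative therefore takes the signs $+,-,+,\dots$ on sets of positive measure in $N+1$ successive intervals.

Wherever $\ddot P\pm u$ is nonzero, it equals $2\ddot P$. Since $\ddot P$ has only $N+1$ arcs of constant sign, each arc contains one of these sets. Thus $u$ equals $\ddot P$ on part of every arc and $-\ddot P$ on another part. This requires $N+1$ sign changes, a contradiction.

(b) Set $W=1$ and $L=M-2$. Let $K$ be linear between successive window centers, with $K(c_m)=2(-1)^m$ for $1\le m\le L$, and $K=0$ outside $(c_0,c_{L+1})$. The jumps of $\dot K$ have magnitudes $1,3,4,\dots,4,3,1$, which sum to $4L$. Two integrations by parts give

$$
\int Ku\,dt\le4L\max_m|y(c_m)| .
$$

On each of the $L-1$ inner intervals between centers, the two half-windows contribute $3/4$ each to the integral, and the gap at least $-1/2$. On each of the two outer intervals, the half-windows contribute $7/8$ and $-1/8$, and the gap at least $-1$. The integral is therefore at least $L-3/2$, which gives Eq. (14). ∎

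Three consequences follow.

- Without rolls, no tuning of the initial radii and phases gives $Y<T^2/16$.
- With one roll per half-year, the bound (13) tends to $W^2/2$ as $T\to\infty$. The one-roll schedule is asymptotically optimal.
- With any number of rolls in the gaps, the bound (14) tends to $W^2/4$. The three-roll schedule is asymptotically optimal.

For the five-year mission, the last two bounds are $0.38\,W^2$ and $0.20\,W^2$. Both schedules are thus within about 30% of the best possible, even compared with designs that know the self-gravity.

## V. RESULTS

### A. Limits on self-gravity

**Corollary.** *Let each satellite have an arbitrary constant self-gravity $(g_i,f_i,w_i)$ of length at most $10^{-9}$ m/s². Let the satellites start on the nominal orbits, and assume (H3) with $\sigma=1$. Then, for five years, the solution of Eq. (5) obeys*

$$
|\alpha_i-60^\circ|\le
\begin{cases}
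0.092^\circ & \text{with the one-roll schedule},\\
0.051^\circ & \text{with the three-roll schedule}.
\end{cases} \tag{15}
$$

*Proof.* At most 29 rolls give a total variation of at most $58\gamma$, so (H1) holds. Also $|\eta_i|\le\gamma W<4\times10^{-6}$. Since $\Phi_i=-3f_iy+2g_it$, the Cauchy–Schwarz inequality gives $A_*\le\gamma\sqrt{9Y^2+4T^2}$. This is at most $9.48\times10^{-4}$ for the first schedule and $4.94\times10^{-4}$ for the second, so (H2) holds. Equation (8) then gives $|\alpha_i-\pi/3|\le1.552\,(A_*+8\times10^{-5})$. ∎

In the extreme case of Ref. [4], the leading-order excursions over five years are 0.053° and 0.027°. Without rolls, the first value is reached in three months, and 0.2° in six.

In the real mission, self-gravity shares the angle budget with the lunisolar breathing. Table II therefore lists the tolerance $\Delta f=2a\,\delta\alpha/(3Y)$ for a small allocation, $\delta\alpha=0.01^\circ$. The two schedules gain factors of 400 and 800 over a fixed attitude. They gain factors of 50 and 100 over the best fixed-attitude design with known self-gravity.

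**TABLE II.** Leading-order tolerance on the along-track mismatch for 0.01° over five years.

| Strategy | Needs the $f_i$? | $Y/W^2$ | $\Delta f$ (m/s²) |
|---|---|---|---|
| Fixed attitude, as modeled in Ref. [4] | No | 200 | $9.3\times10^{-13}$ |
| Fixed attitude, best initial radii and phases | Yes | 25 | $7.5\times10^{-12}$ |
| Rolls at Sun crossings, no preparation | No | 10.25 | $1.8\times10^{-11}$ |
| One-roll schedule | No | 1/2 | $3.7\times10^{-10}$ |
| Three-roll schedule | No | 1/4 | $7.5\times10^{-10}$ |

It is useful to compare with thruster maintenance. Restoring the nominal orbits at the start of every window gives $Y=W^2/2$. The one-roll schedule matches this without maneuvers, and the three-roll schedule halves it. Maneuvers based on known $f_i$ could do better, but not below $W^2/16$, by Eq. (13) applied to one window.

Equation (4) also shows that controlling the common self-gravity is insufficient at a fixed attitude, because

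$$
f=\bar g_V+\frac{\sqrt3}{2}\Delta_X .
$$

Take zero common self-gravity and $\Delta_X=\pm10^{-10}$ m/s² on two satellites. This meets both design criteria of Ref. [4], yet Eq. (9) reaches 0.1° after 14 months. Rolls reverse the whole of $f$, so they remove this drift too.

The radial term of Eq. (9) is not cancelled. It contributes 0.009° in five years for a mismatch of $2\times10^{-9}$ m/s², and it is included in Eq. (15).

### B. Time-varying self-gravity and finite rolls

Propellant use changes the self-gravity. If $f$ varies linearly in time, differentiation verifies that

$$
\int_0^t(t-s)\,u(s)f(s)\,ds=f(t)\,y(t)-2\dot f\int_0^ty\,ds . \tag{16}
$$

From Eqs. (11) and (12), including the preparation phase, $|\int_0^t y\,ds|$ is at most $(\sqrt2/4+1/3)W^3$ and $W^3/4$, respectively. Also $|\dot f|\le2\max|f|/T$. Equation (10) therefore remains an upper bound, with $\Delta f$ the largest mismatch during the mission and $Y$ replaced by $0.64\,W^2$ or $0.30\,W^2$. An unknown linear trend is thus tolerated as well.

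During a roll of finite duration $\tau$ through an angle $\chi(t)$, the along-track self-gravity is $F=f\cos\chi-w\sin\chi$. Let $\chi$ be monotone and symmetric about the nominal roll time.

The first term then has the same impulse as an instantaneous roll, and it shifts $y$ by at most $\tau^2/4$. The second term gives an impulse of at most $|w|\tau$, whose sign is set by the sense of rotation. Repeating the sign pattern $+,-,-,+$ cancels these impulses in pairs and keeps their double integral below about $2|w|\tau W$. For $\tau=1$ day this is $0.02\,|w|W^2$.

### C. Lunisolar perturbations

We now add the Moon and Sun by first-order averaging. This subsection is a perturbative derivation and is not covered by the constants of Theorem 1. The tidal strength is $\epsilon=\sum_b GM_b/(n^2r_b^3)\lesssim4\times10^{-4}$.

As in mean-element theory [7], we assume that resonances are negligible. A near-identity canonical transformation then removes the mean longitude $\lambda$ from the Hamiltonian. Its conjugate momentum $\Lambda$ changes only through the drag-free force:

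$$
\dot\Lambda=\vec G\cdot\frac{\partial\vec r}{\partial\lambda},\qquad
\dot\lambda=\Lambda^{-3}+O(\epsilon)-\vec G\cdot\frac{\partial\vec r}{\partial\Lambda}. \tag{17}
$$

The $O(\epsilon)$ term does not depend on $\lambda$ and is also present without self-gravity. Self-gravity changes the other elements by a few times $10^{-6}$. The resulting change in this term shifts the phase by an amount of order $5\times10^{-6}$ over the mission.

Relative to the common mean plane, write $\rho=1+\xi$ and $\theta=\lambda+\upsilon$. The quantities $\xi$, $\upsilon$ and $z$ are of order $10^{-3}$. They are sums of harmonics of $\lambda$ with slowly varying coefficients. To first order, leaving aside $\vec p$,

$$
\dot\Lambda=F\,(1+\xi+\partial_\lambda\upsilon)+g\,(\psi-\partial_\lambda\xi)+H\,(\vec Z\cdot\hat\theta+\partial_\lambda z). \tag{18}
$$

The angles $\psi$ and $\vec Z\cdot\hat\theta$ are linear in the displacements of the three satellites.

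Averaging over the orbital phase removes all $\lambda$-derivatives and nonzero harmonics. In particular, it removes every term linear in the eccentricities and relative inclinations. The tidal zero harmonics are equal for the three satellites at this order, because they share one mean orbit. Equal radial, angular or vertical displacements leave the triangle equilateral and parallel to the plane, so they cause neither yaw nor tilt. Hence

$$
\langle\dot\Lambda_i\rangle=F_i\,[1+\bar\xi(t)]+g_i\psi_i, \tag{19}
$$

where $\psi_i$ is given by Eq. (2) in terms of the mean phases.

The offset $\bar\xi$ equals the mean radial tidal acceleration. A body of strength $\epsilon_b$ at elevation $\beta_b$ above the plane contributes $\epsilon_b(\frac32\cos^2\beta_b-1)$ at quadrupole order, so $|\bar\xi|\le\epsilon$.

Equation (19) is the central-field law with one extra factor, $1+\bar\xi$. Its yaw term now also acts on the mean phase offsets of the pure-gravity constellation, as it does with or without rolls. Even if $\bar\xi$ were perfectly correlated with the schedule, it would increase $Y$ by at most $\epsilon T^2/2\le0.08\,W^2$. At this order the gains over a fixed attitude therefore remain above 340 and 600.

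## VI. CONCLUSION AND DISCUSSION

The along-track self-gravity of the TianQin satellites need not be closely matched to prevent secular drift. A preparation phase, followed by the half-yearly rolls that the sunshield already requires, confines its leading-order effect to the level of one observation window for the whole mission. Two further rolls per gap halve that level. Neither schedule uses the value of the self-gravity, and both are asymptotically optimal.

The nonlinear bound is proved for a central field under hypothesis (H3), which we checked for the payload at leading order. The optimality statements concern the drift law (9). The lunisolar extension rests on averaging and should be tested with a full propagator such as that of Ref. [4].

Several engineering questions remain. Each roll interrupts the laser links and reverses the in-plane point-ahead angle [14] as seen by each telescope. The three-roll schedule turns the sunshield away from the Sun during the gaps, which requires power and thermal provisions. The one-roll schedule does so only for 27 days before the first window.

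Injection errors and stray impulses during link reacquisition are not corrected by rolling, and they still require orbit trims [3]. In the three-roll schedule, trims at mid-gap can target the pure-gravity phases and drift rates without an estimate of the along-track self-gravity.

## APPENDIX: PROOF OF THEOREM 1

We give the estimates for $\sigma=1$. Each is a sum of terms at least linear in the small bounds, so the proof for $\sigma<1$ follows by multiplying those bounds by $\sigma$. The satellite index is omitted where possible.

**Exact equations.** With $h=\rho^2\dot\theta$, Eq. (5) reads

$$
\dot h=\rho G_\theta,\qquad
\ddot\rho=\frac{h^2}{\rho^3}-\frac1{\rho^2}+G'_\rho,\qquad
\ddot z+z=G_z+z(1-r^{-3}), \tag{A1}
$$

where $0\le G'_\rho-G_\rho=\rho^{-2}-\rho r^{-3}\le3z^2/(2\rho^4)$. Define

$$
q=q_1+\mathrm i q_2=\frac{h^2}{\rho}-1-\mathrm i h\dot\rho,\qquad \lambda=\theta+2q_2 .
$$

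Then $\dot\theta=(1+q_1)^2/h^3$, and differentiation gives

$$
\frac{d}{dt}\big(qe^{\mathrm i\theta}\big)=Qe^{\mathrm i\theta},\qquad
Q=2hG_\theta-\mathrm i\,(hG'_\rho+\rho\dot\rho\,G_\theta), \tag{A2}
$$

$$
\dot\lambda=h^{-3}(1-3q_1^2-2q_1^3)-2hG'_\rho-2\rho\dot\rho\,G_\theta. \tag{A3}
$$

**Provisional bounds.** Consider the largest interval $[0,t_1]\subset[0,T]$ on which all satellites satisfy

$$
D\le4\times10^{-3},\quad |h-1|\le4.5\times10^{-6},\quad |q|\le4\times10^{-6},\quad |z|\le2.4\times10^{-6}. \tag{A4}
$$

These inequalities hold strictly at $t=0$. We show that they remain strict on $[0,t_1]$, so that $t_1=T$ by continuity. They imply

$$
\begin{gathered}
|\rho-1|\le1.31\times10^{-5},\qquad |\dot\theta-1|\le2.2\times10^{-5},\qquad |\rho\dot\rho|\le4.1\times10^{-6},\\
G'_\rho-G_\rho\le8.7\times10^{-12},\qquad |\psi|\le2\times10^{-3},\qquad |\vec G|\le2.52\times10^{-8}.
\end{gathered}
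$$

Here $\psi$ is defined by Eq. (2). Each satellite lies within $x=1.4\times10^{-5}$ of the point $(1,\theta,0)$ on the unit circle.

**Geometry.** The triangle formed by these three points on the circle has sides of at least 1.73. Its angles satisfy $2\cos(\alpha/2)\ge1.73$ and $2\sin(\alpha/2)\ge0.998$. We compare it with the actual triangle using the Dunkl–Williams inequality [15],

$$
\left|\frac{\vec v}{|\vec v|}-\frac{\vec v'}{|\vec v'|}\right|\le\frac{2|\vec v-\vec v'|}{|\vec v|+|\vec v'|}.
$$

Each $\vec n_\pm$ differs by at most $1.16x$, so each angle differs by at most $2.4x$. By Eq. (1), the vectors $\vec X$, $\vec V$ and $\vec Z$ differ by at most $1.4x$, $2.4x$ and $3.8x$. Using the frame (3) in Eq. (5) therefore changes $\vec G$ by at most $5\gamma x$. It follows that

$$
\big|(G_\rho,G_\theta,G_z)-(-g,F,H)\big|\le\gamma|\psi|+5\gamma x+|\vec p|\le8.3\times10^{-11}. \tag{A5}
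$$

Retaining the term linear in $\psi$ gives the sharper estimate

$$
\begin{aligned}
|\dot h-F-g\psi|&\le|\rho-1||\vec G|+\gamma\psi^2+5\gamma x+|\vec p|\\
&\le\kappa D+2.45\times10^{-12}.
\end{aligned} \tag{A6}
$$

**Angular momentum.** Equations (A1) and (A5) give $|h-1-\eta|\le2.7\times10^{-7}$. By (H2), $|h-1|<4.3\times10^{-6}$.

**Eccentricity.** Put $Q_0=2F+\mathrm ig$. By (H1), $|Q_0|\le2\gamma$, and the total variation of $Q_0$ is at most $128\gamma$. Equations (A2) and (A5) give $|Q-\dot\theta Q_0|\le1.77\times10^{-10}$. Integrating $\dot\theta Q_0e^{\mathrm i\theta}$ by parts, and using $q(0)=0$, we obtain

$$
|q|\le4\gamma+128\gamma+1.77\times10^{-10}\,T<3.9\times10^{-6}.
$$

**Vertical motion.** We have $|z(1-r^{-3})|\le1.04\times10^{-10}$. Apply the same integration by parts to $(\dot z+\mathrm iz)e^{-\mathrm it}$. This gives

$$
|z|\le2\gamma+64\gamma+1.87\times10^{-10}\,T<2.3\times10^{-6}.
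$$

**Phases.** Equation (A3) can be written as $\dot\lambda=1-3(h-1)+2g+R$, where

$$
\begin{aligned}
|R|&\le6.1(h-1)^2+3.1|q|^2+2(8.3+0.87)\times10^{-11}+5\times10^{-13}\\
&\le3.6\times10^{-10}.
\end{aligned}
$$

Integrate this equation, insert Eq. (A6), and use $|\lambda-\theta|\le8\times10^{-6}$. The constant errors total

$$
\tfrac32T^2\,(2.45\times10^{-12})+3.6\times10^{-10}\,T+8\times10^{-6}<4.6\times10^{-5}.
$$

Hence

$$
\Big|\phi_i-\Phi_i+3\int_0^t(t-s)\,g_i\psi_i\,ds\Big|\le3\kappa\int_0^t(t-s)D\,ds+4.6\times10^{-5}. \tag{A7}
$$

For $i\ne j$ we have $|\psi_i|+|\psi_j|\le3D/4$. Indeed, if the two signs differ, the sum equals $\frac34|\phi_i-\phi_j|$. If they agree, it equals $|\psi_k|\le D/2$.

Let $E(t)=\max_{i,j}|(\phi_i-\phi_j)-(\Phi_i-\Phi_j)|$. Subtracting two copies of Eq. (A7) gives

$$
E\le9.2\times10^{-5}+\Omega^2\int_0^t(t-s)D\,ds,\qquad D\le2A_*+E .
$$

Iterating this inequality yields

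$$
D\le(2A_*+9.2\times10^{-5})\cosh\Omega t,\qquad E\le(2A_*+9.2\times10^{-5})\,C-2A_* .
$$

Since $\Omega^2\le1.021\times10^{-7}$, we have $C\le1.552$ and $D<3.3\times10^{-3}$. All inequalities in (A4) are therefore strict, and $t_1=T$.

Finally, Eq. (2) and the geometric comparison give $|\alpha_i-\pi/3-A_i|\le E/2+2.4x$. This is at most $(C-1)A_*+8\times10^{-5}C$, which is Eq. (8). ∎
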